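\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Adm}{\mathsf A}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}
\DeclareMathOperator{\diam}{diam}

\title[Balls maximize interactions of Wasserstein type]
{A short proof that balls maximize nonlocal interactions of Wasserstein type}
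\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that balls uniquely maximize the cost of transporting a
density into the space it leaves free. By combining a matching argument with the
Brunn--Minkowski inequality, we find a plan that, for every $t$, moves no more
mass farther than $t$ than the radial plan of the ball does. The proof uses
neither duality nor symmetrization, and it does not require a maximizer to be
known to exist.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the densities that are most expensive to move out of their
own way. For $N\ge1$, $m>0$ and $1\le p<\infty$, let
\[
  \Adm_m\coloneqq\Big\{\rho\in L^1(\R^N)\colon 0\le\rho\le1,\ \int\rho\,dx=m\Big\},
\]
and define the energy of $\rho\in\Adm_m$ by
\begin{equation}\label{eq:energy}
  \W_p(\rho)\coloneqq\inf\big\{W_p(\rho,\rho')\colon
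  \rho'\in\Adm_m,\ \rho+\rho'\le1\big\},
\end{equation}
where $W_p$ is the $p$-Wasserstein distance.

The minimization in \eqref{eq:energy} is an optimal partial transport problem,
of the kind studied by Caffarelli and McCann \cite{CMcC} and Figalli \cite{F};
see also \cite{DMSV}. Buttazzo, Carlier and Laborde \cite{BCL} consider it on
sets, together with a perimeter term, in connection with the model of Peletier
and R\"oger for bilayer membranes \cite{PR}. Minimizers of the combined energy
in the whole space are obtained in full generality by Candau-Tilh and Goldman
\cite{CG} and by Novack, Topaloglu and Venkatraman \cite{NTV}. The following
theorem says that the two terms compete directly: the shape with the least
perimeter has the largest Wasserstein energy.

\begin{mainthm}
Let $B\subset\R^N$ be a ball with $|B|=m$. Then $\W_p(\rho)\le\W_p(\chi_B)$ for
every $\rho\in\Adm_m$. Equality holds if and only if $\rho$ agrees almost
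everywhere with a translate of $\chi_B$.
\end{mainthm}

We know of two proofs, which were found independently. Burchard, Carazzato and
Topaloglu \cite{BCT} treat $p>1$. They obtain a maximizer by concentration
compactness, show by reflections that its optimal plan is radial, solve a
weighted problem on each ray, and finally compare neighboring rays. Candau-Tilh,
Goldman and Merlet \cite{CGM} develop a duality theory for \eqref{eq:energy},
prove that a maximizer and optimal potentials exist, and rearrange the
potentials with the help of the Brunn--Minkowski inequality. For uniqueness they
use the strict monotonicity of a potential of the ball and the equality case of
Brunn--Minkowski.

Our proof works directly with the plans of an arbitrary density. Call a set
\emph{$t$-crowded} if the free space within distance $t$ of it is no larger than
the mass it carries, and let $\kappa_\rho(t)$ be the supremum of the masses of
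such sets. Let $v(t)$ be the mass that the radial plan of the ball moves by at
least $t$. The inequality in the Main Theorem is the chain
\begin{equation}\label{eq:chain}
  \W_p^p(\rho)\ \le\ \int_0^\infty pt^{p-1}\kappa_\rho(t)\,dt
  \ \le\ \int_0^\infty pt^{p-1}v(t)\,dt\ \le\ \W_p^p(\chi_B).
\end{equation}
The first step comes from a single rerouting of mass, the second from one
application of Brunn--Minkowski, and the third from the convexity of
$s\mapsto s^p$. Uniqueness is read off from the second step as $t$ approaches
the radius of $B$. Apart from basic measure theory, we use only Prokhorov's
theorem and the Brunn--Minkowski inequality, without its equality case.

\subsection*{Plan of the paper}
In Section~\ref{sec:prelim} we prove the first inequality in \eqref{eq:chain}
(Proposition~\ref{prop:plan}), which is the new ingredient. In
Section~\ref{sec:max} we prove the other two (Lemmas~\ref{lem:ball}
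and~\ref{lem:BM}) and settle the case of equality. This completes the proof of
the Main Theorem. Section~\ref{sec:quant} records a quantitative by-product for
$N\ge2$.

\medskip

Several of our ideas have earlier sources. The use of Brunn--Minkowski for this
problem is due to \cite{CGM}, where it is applied to level sets of potentials.
That paper covers all continuous, increasing, coercive radial costs, whereas our
Lemma~\ref{lem:ball} needs convexity. Crowded sets are those for which Hall's
marriage condition \cite{H} is tight or fails; see \cite{S} for the version of
that condition for measures. The set built in Lemma~\ref{lem:reroute} is modeled
on the Dulmage--Mendelsohn decomposition of a bipartite graph \cite{DM}. The
competitor in that lemma is of the type used to prove the interior ball
condition in \cite{BCT} (compare \cite{CMcC,DMSV}), and product plans on cubes
also appear in \cite{BCT}. Dealing with the longest distances first is familiar
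from lexicographic bottleneck problems \cite{BR} and from $L^\infty$ transport
\cite{CDJ}. Matchings are combined with isoperimetry in \cite{BS} to obtain
non-sharp transport bounds on the discrete cube.

\subsection*{Notation}
We write $|E|=\Leb^N(E)$ for Lebesgue measure, $B_r(x)$ for the open ball, and
$B_r=B_r(0)$. The radius $R$ is fixed by $|B_R|=m$. The open $t$-neighborhood of
a set $A$ is $A+B_t$. Given $\rho\in\Adm_m$, the \emph{mass} and the \emph{free
space} are the measures
\[
  \mu\coloneqq\rho\Leb^N,\qquad \nu\coloneqq(1-\rho)\Leb^N .
\]
The marginals of a measure $\pi$ on $\R^N\times\R^N$ are $\pi_1$ and $\pi_2$,
and the set of \emph{admissible plans} is
\[
  \AP_\rho\coloneqq\{\pi\ge0\colon \pi_1=\mu,\ \pi_2\le\nu\}.
\]
Finally, $D_t\coloneqq\{(x,y)\colon|x-y|>t\}$. By the definition of $W_p$ and
the layer-cake formula,
\begin{equation}\label{eq:layer}
  \W_p^p(\rho)=\inf_{\pi\in\AP_\rho}\int|x-y|^p\,d\pi
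  =\inf_{\pi\in\AP_\rho}\int_0^\infty pt^{p-1}\pi(D_t)\,dt .
\end{equation}

\section{Preliminary results}\label{sec:prelim}

\subsection{Two classical facts}
The first is Prokhorov's theorem \cite[Chapter 1]{B}: a tight family of
non-negative measures of mass $m$ on a Euclidean space is relatively compact for
narrow convergence, that is, convergence against bounded continuous functions.
We also recall that the measure of an open set is lower semicontinuous for this
convergence. The second is the Brunn--Minkowski inequality, which we need only
when one summand is a ball.

\begin{theorem}[{\cite[Section 4]{G}}]\label{thm:BM}
If $A\subset\R^N$ is compact and non-empty, and $t>0$, then
\[
  |A+B_t|^{1/N}\ge|A|^{1/N}+|B_t|^{1/N}.
\]
\end{theorem}

\subsection{An upper bound for $\W_p$}
Throughout this subsection $\rho\in\Adm_m$ is fixed.

\begin{defin}
Let $t>0$. A closed set $A\subset\R^N$, possibly empty, is \emph{$t$-crowded} if
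$\nu(A+B_t)\le\mu(A)$. We set
\[
  \kappa_\rho(t)\coloneqq\sup\{\mu(A)\colon A\text{ is $t$-crowded}\}.
\]
\end{defin}

The function $\kappa_\rho$ is non-increasing, hence measurable. The next lemma
shows that crowded sets are the only obstacle to shortening a plan. We call a
family $\K\subset\AP_\rho$ \emph{$t$-stable} if it contains every
$\tilde\pi\in\AP_\rho$ that satisfies $\tilde\pi\res D_t\le\pi\res D_t$ for some
$\pi\in\K$.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $t>0$ and let $\K\subset\AP_\rho$ be convex and $t$-stable. If $\pi$
minimizes $\pi(D_t)$ in $\K$, then $\pi(D_t)\le\kappa_\rho(t)$.
\end{lemma}

\begin{proof}
Let $\K_*$ be the set of all minimizers. We say that a plan $\pi'\in\AP_\rho$
\emph{fills} a set if the non-negative measure $\nu-\pi'_2$ vanishes on it.
Define
\[
  A\coloneqq\{x\in\R^N\colon\text{every plan in $\K_*$ fills }B_t(x)\},
  \qquad U\coloneqq A+B_t .
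\]
Countably many of the balls $B_t(x)$ with $x\in A$ cover $U$. Hence every plan
in $\K_*$ fills $U$, and in particular $\nu(U)\le m$. We will show that the mass
which $\pi$ moves farther than $t$, or moves into $U$, all comes from $A$.

Fix $z\notin A$. There are $\pi'\in\K_*$ and $\delta\in(0,t)$ such that
\[
  \sigma\coloneqq(\nu-\pi'_2)\res B_{t-\delta}(z)
\]
has mass $s\in(0,\infty)$. For $x\in B_\delta(z)$ we have
$B_{t-\delta}(z)\subset B_t(x)$, so $x\notin A$. Thus $A$ is closed. Let
$\gamma\coloneqq\pi\res(B_\delta(z)\times\R^N)$. We send a small part of the
mass in $B_\delta(z)$ to the space that $\pi'$ leaves unused, by setting
\[
  \tilde\pi\coloneqq\tfrac12(\pi+\pi')+\eps\,(\gamma_1\otimes\sigma-s\gamma),
  \qquad \eps\coloneqq\frac1{2\max\{s,m\}} .
\]
This measure is non-negative because $\eps s\gamma\le\frac12\pi$. Its first
marginal is $\mu$, and
\[
  \tilde\pi_2\le\tfrac12(\pi_2+\pi_2')+\eps m\sigma
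  \le\tfrac12\pi_2+\tfrac12(\pi'_2+\sigma)\le\nu .
\]
So $\tilde\pi\in\AP_\rho$. The added term $\gamma_1\otimes\sigma$ is
concentrated on $B_\delta(z)\times B_{t-\delta}(z)$, which does not meet $D_t$.
By convexity and stability $\tilde\pi\in\K$, and since $\pi'(D_t)=\pi(D_t)$,
\[
  \tilde\pi(D_t)=\pi(D_t)-\eps s\,\gamma(D_t).
\]
Minimality forces $\gamma(D_t)=0$ and $\tilde\pi\in\K_*$. Now $\pi$, $\pi'$ and
$\tilde\pi$ all fill $U$. In particular $\sigma(U)=0$, and
\[
  \nu(U)=\tilde\pi_2(U)=\nu(U)-\eps s\,\gamma_2(U).
\]
Therefore $\gamma(\R^N\times U)=0$ as well.

Countably many such balls $B_\delta(z)$ cover $\R^N\setminus A$. Hence
$x\in A$ for $\pi$-almost every pair $(x,y)$ in $D_t\cup(\R^N\times U)$, and we
obtain
\[
  \pi(D_t)\le\mu(A),\qquad \nu(A+B_t)=\pi(\R^N\times U)\le\mu(A).
\]
The second inequality says that $A$ is $t$-crowded, so the first one proves the
lemma.
\end{proof}

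Rerouting at scale $t$ does no harm at larger scales. For this reason one plan
can serve for all $t$.

\begin{prop}\label{prop:plan}
There exists $\pi\in\AP_\rho$ with $\pi(D_t)\le\kappa_\rho(t)$ for every $t>0$.
Consequently,
\[
  \W_p^p(\rho)\le\int_0^\infty pt^{p-1}\kappa_\rho(t)\,dt .
\]
\end{prop}

\begin{proof}
Partition $\R^N$ into congruent cubes $Q$ of volume $2m$, and let $L$ be their
diameter. Since $\mu(Q)\le m\le\nu(Q)$, the plan
$\sum_Q\nu(Q)^{-1}(\mu\res Q)\otimes(\nu\res Q)$ belongs to
\[
  \K_0\coloneqq\{\pi\in\AP_\rho\colon\pi(D_L)=0\}.
\]
The family $\K_0$ is tight, because its plans share the first marginal and move
mass by at most $L$. It is narrowly closed, because the constraints on the
marginals can be tested with non-negative functions in $C_c(\R^N)$ and $D_L$ is
open. So $\K_0$ is non-empty, convex and compact. As $\pi\mapsto\pi(D_t)$ is
linear and lower semicontinuous, the sets
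\[
  \mathcal C_t\coloneqq\{\pi\in\K_0\colon\pi(D_t)\le\kappa_\rho(t)\}
\]
are convex and compact too, and $\mathcal C_t=\K_0$ for $t\ge L$.

We must show that the sets $\mathcal C_t$ have a common element. By compactness,
it suffices to do so for finitely many values $L>t_1>\dots>t_n>0$. By induction
on $n$ we may assume that
$\K\coloneqq\K_0\cap\mathcal C_{t_1}\cap\dots\cap\mathcal C_{t_{n-1}}$ is
non-empty. This family is convex and compact, and it is $t_n$-stable because
$D_{t_n}$ contains $D_L,D_{t_1},\dots,D_{t_{n-1}}$. Hence $\pi(D_{t_n})$ attains
its minimum on $\K$, and by Lemma~\ref{lem:reroute} a minimizer lies in
$\K\cap\mathcal C_{t_n}$. The bound on $\W_p^p(\rho)$ follows from
\eqref{eq:layer}.
\end{proof}

\section{Maximizer of $\W_p$}\label{sec:max}

\subsection{The energy of the ball}
For $0\le r\le R$ and $t>0$ we define
\[
  \tau(r)\coloneqq(R^N+r^N)^{1/N},\qquad d(r)\coloneqq\tau(r)-r,\qquad
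  v(t)\coloneqq\big|\{x\in B_R\colon d(|x|)\ge t\}\big| .
\]
The radial map $x\mapsto\tau(|x|)x/|x|$ preserves volume, sends
$B_r\setminus\{0\}$ onto the annulus $B_{\tau(r)}\setminus\overline{B_R}$, and
moves $x$ by $d(|x|)$. The function $d$ is positive and continuous, with
$d(0)=R$ and $d'(r)=(r/\tau(r))^{N-1}-1$. Thus $d\equiv R$ if $N=1$, and $d$ is
strictly decreasing if $N\ge2$. In both cases $v(t)>0$ for $0<t<R$.

The optimality of the radial map is known (see \cite{CG}). We include a proof of
the half that we need.

\begin{lemma}\label{lem:ball}
We have
$\displaystyle\W_p^p(\chi_{B_R})\ge\int_{B_R}d(|x|)^p\,dx
=\int_0^\infty pt^{p-1}v(t)\,dt$.
\end{lemma}

\begin{proof}
The identity is the layer-cake formula. Let $\pi\in\AP_{\chi_{B_R}}$ have finite
cost, so that $|y|$ is $\pi$-integrable, and let $0<r\le R$. The second marginal
of $\pi\res(B_r\times\R^N)$ has mass $|B_r|$, has density at most $1$, and
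vanishes on $B_R$. Among such measures, the integral of $|y|$ is smallest for
Lebesgue measure on $B_{\tau(r)}\setminus B_R$, where it equals
$\int_{B_r}\tau(|x|)\,dx$. Hence
\begin{equation}\label{eq:bathtub}
  \int_{B_r\times\R^N}\big(|y|-\tau(|x|)\big)\,d\pi\ge0
  \qquad\text{for }0<r\le R .
\end{equation}
Put $g(x)\coloneqq p\,d(|x|)^{p-1}$ for $x\in B_R$. By the convexity of
$s\mapsto s^p$ and the inequality $|x-y|\ge|y|-|x|$,
\[
  |x-y|^p\ge d(|x|)^p+g(x)\big(|x-y|-d(|x|)\big)
  \ge d(|x|)^p+g(x)\big(|y|-\tau(|x|)\big).
\]
The function $g$ is bounded and positive, and each set $\{g>\lambda\}$ is empty
or a ball $B_r$ with $r\le R$. Writing
$g=\int_0^\infty\chi_{\{g>\lambda\}}\,d\lambda$, we see from \eqref{eq:bathtub}
that the last term has non-negative integral with respect to $\pi$.
\end{proof}

\subsection{Balls are the only maximizers}
It remains to estimate the mass of a crowded set.

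\begin{lemma}\label{lem:BM}
Let $\rho\in\Adm_m$ and $t>0$. Every $t$-crowded set $A$ is compact and
satisfies
\begin{equation}\label{eq:volume}
  |A+B_t|\le m+\mu(A).
\end{equation}
Moreover, $\kappa_\rho(t)\le v(t)$.
\end{lemma}

\begin{proof}
We have $|A+B_t|=\mu(A+B_t)+\nu(A+B_t)\le m+\mu(A)$. This is finite, so the
closed set $A$ is bounded. If $\mu(A)>0$, write $\mu(A)=|B_r|$ with $0<r\le R$.
Since $|A|\ge\mu(A)$, Theorem~\ref{thm:BM} and \eqref{eq:volume} give
\[
  (r+t)^N\le R^N+r^N,\qquad\text{that is,}\qquad d(r)\ge t .
\]
As $d$ is non-increasing, $d(|x|)\ge t$ on $B_r$. Thus $\mu(A)=|B_r|\le v(t)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The energy is invariant under translations, so we may take $B=B_R$.
Proposition~\ref{prop:plan}, Lemma~\ref{lem:BM} and Lemma~\ref{lem:ball} are the
three inequalities in \eqref{eq:chain}. Hence $\W_p(\rho)\le\W_p(\chi_B)$.

Suppose that equality holds. Since $\kappa_\rho\le v$, it follows from
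\eqref{eq:chain} that $\kappa_\rho=v$ almost everywhere. In particular,
$\kappa_\rho(t)=v(t)>0$ along a sequence $t\uparrow R$. Let
\[
  M\coloneqq\max_{x\in\R^N}\mu(B_R(x)).
\]
The maximum exists because $x\mapsto\mu(B_R(x))$ is continuous and vanishes at
infinity. It suffices to prove that $M\ge m$, since the only density in $\Adm_m$
that gives mass $m$ to $B_R(x)$ is $\chi_{B_R(x)}$.

\smallskip
\noindent\emph{Case 1: $N\ge2$.} If $t<R$ and $\kappa_\rho(t)>0$, there is a
non-empty $t$-crowded set $A$. For $x\in A$ we have
$\nu(B_t(x))\le\mu(A)\le v(t)$, and therefore
\begin{equation}\label{eq:center}
  M\ge\mu(B_t(x))\ge|B_t|-v(t).
\end{equation}
Since $d$ is strictly decreasing and $d(0)=R$, we have $v(t)\to0$ as
$t\uparrow R$. Hence $M\ge m$.

\smallskip
\noindent\emph{Case 2: $N=1$.} Here $m=2R$, and $v(t)=m$ for $t<R$. Let
$R/2<t<R$ and let $A$ be a non-empty $t$-crowded set. If $A+B_t$ were not an
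interval, then $A$ would split into two non-empty compact sets with disjoint
$t$-neighborhoods. Applying Theorem~\ref{thm:BM} to each would give
$|A+B_t|\ge|A|+4t>\mu(A)+m$, contrary to \eqref{eq:volume}. So $A+B_t$ is an
interval, and \eqref{eq:volume} yields $\diam A+2t\le4R$. Thus an interval of
length $2R$ covers all of $A$ except for a set of measure at most $2(R-t)$.
Taking the supremum over $A$, we get $M\ge\kappa_\rho(t)-2(R-t)$. Along our
sequence $\kappa_\rho(t)=m$, so again $M\ge m$.
\end{proof}

\section{Quantitative inequality in higher dimensions}\label{sec:quant}

For $N=1$, a sharp quantitative form of the Main Theorem is proved in
\cite{BCT}. For $N\ge2$, the argument of Case 1 already gives an estimate,
although we do not claim that its exponent is optimal. The asymmetry of $\rho$
is
\[
  \alpha(\rho)\coloneqq\inf_{x\in\R^N}\|\rho-\chi_{B_R(x)}\|_1=2(m-M).
\]

\begin{theorem}
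If $N\ge2$, there is a constant $c=c(N,p,m)>0$ such that
\[
  \W_p^p(\chi_{B_R})-\W_p^p(\rho)\ge c\,\alpha(\rho)^{N+1}
  \qquad\text{for all }\rho\in\Adm_m .
\]
\end{theorem}

\begin{proof}
The function $d$ is convex, with $d(0)=R$ and $d(R)\le R/2$, and $\tau\ge R$.
Hence $R-r\le d(r)\le R-r/2$, which gives
$|B_{R-t}|\le v(t)\le|B_{2(R-t)}|$ for $0<t<R$. If $\kappa_\rho(t)>0$ for such a
$t$, then \eqref{eq:center} shows that
\[
  \alpha(\rho)\le2\big(|B_R|-|B_t|+v(t)\big)\le C(R-t),
\]
where $C=C(N,m)$ may be taken larger than $4m/R$. So $\kappa_\rho$ vanishes on
$(R-a,R)$, where $a\coloneqq\alpha(\rho)/C\le R/2$. By \eqref{eq:chain} and
Lemma~\ref{lem:BM},
\[
  \W_p^p(\chi_{B_R})-\W_p^p(\rho)\ge\int_{R-a}^Rpt^{p-1}|B_{R-t}|\,dt
  \ge p\Big(\frac R2\Big)^{p-1}\frac{|B_1|}{N+1}\,a^{N+1}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
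Wiley, New York, 1999.

\bibitem{BS} L.~Boczkowski and I.~Shinkar, \emph{On mappings on the hypercube
with small average stretch}, arXiv:1905.11350.

\bibitem{BCT} A.~Burchard, D.~Carazzato and I.~Topaloglu, \emph{Maximizers of
nonlocal interactions of Wasserstein type}, ESAIM Control Optim. Calc. Var.
\textbf{30} (2024), Paper No.~80; arXiv:2309.05522.

\bibitem{BR} R.~E.~Burkard and F.~Rendl, \emph{Lexicographic bottleneck
problems}, Oper. Res. Lett. \textbf{10} (1991), 303--308.

\bibitem{BCL} G.~Buttazzo, G.~Carlier and M.~Laborde, \emph{On the Wasserstein
distance between mutually singular measures}, Adv. Calc. Var. \textbf{13}
(2020), 141--154.

\bibitem{CMcC} L.~A.~Caffarelli and R.~J.~McCann, \emph{Free boundaries in
optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math.
\textbf{171} (2010), 673--730.

\bibitem{CG} J.~Candau-Tilh and M.~Goldman, \emph{Existence and stability
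results for an isoperimetric problem with a non-local interaction of Wasserstein
type}, ESAIM Control Optim. Calc. Var. \textbf{28} (2022), Paper No.~37.

\bibitem{CGM} J.~Candau-Tilh, M.~Goldman and B.~Merlet, \emph{An exterior
optimal transport problem}, Calc. Var. Partial Differential Equations
\textbf{64} (2025), Paper No.~45; arXiv:2309.02806.

\bibitem{CDJ} T.~Champion, L.~De~Pascale and P.~Juutinen, \emph{The
$\infty$-Wasserstein distance: local solutions and existence of optimal
transport maps}, SIAM J. Math. Anal. \textbf{40} (2008), 1--20.

\bibitem{DMSV} G.~De~Philippis, A.~R.~M\'esz\'aros, F.~Santambrogio and
B.~Velichkov, \emph{BV estimates in optimal transportation and applications},
Arch. Ration. Mech. Anal. \textbf{219} (2016), 829--860.

\bibitem{DM} A.~L.~Dulmage and N.~S.~Mendelsohn, \emph{Coverings of bipartite
graphs}, Canad. J. Math. \textbf{10} (1958), 517--534.

\bibitem{F} A.~Figalli, \emph{The optimal partial transport problem}, Arch.
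Ration. Mech. Anal. \textbf{195} (2010), 533--560.

\bibitem{G} R.~J.~Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer.
Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{H} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc.
\textbf{10} (1935), 26--30.

\bibitem{NTV} M.~Novack, I.~Topaloglu and R.~Venkatraman, \emph{Least
Wasserstein distance between disjoint shapes with perimeter regularization},
J. Funct. Anal. \textbf{284} (2023), Paper No.~109732.

\bibitem{PR} M.~A.~Peletier and M.~R\"oger, \emph{Partial localization, lipid
bilayers, and the elastica functional}, Arch. Ration. Mech. Anal. \textbf{193}
(2009), 475--537.

\bibitem{S} V.~Strassen, \emph{The existence of probability measures with given
marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\end{thebibliography}

\end{document}
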